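\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{deflemma}[equation]{Definition-Lemma}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Wall}{Wall}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\bP}{\mathbf P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fc}{\mathfrak c}
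\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{A short construction of the non-archimedean mirror algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keel, White and Yu attach to a formal log Calabi-Yau pair with maximal boundary a mirror algebra, whose structure constants are virtual counts of non-archimedean disks. We give a short proof of their main theorem in its full generality. The main observation is that associativity follows formally once the counts are known to be independent of choices and to factor at the boundary circle. The moduli spaces are handled by embedding them in ordinary spaces of stable maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main result}

The mirror of a log Calabi-Yau variety $U$ is expected to have a basis of theta functions, indexed by the integer points of the skeleton of $U$ \cite{GHK}. One can therefore try to build the mirror by prescribing the products of these basis elements. Keel, White and Yu \cite{KWY} prescribe them by counts of analytic disks, and prove that the result is an algebra. Our purpose is to give a much shorter proof. We first recall the statement. The field $k$ is algebraically closed, of characteristic zero, and trivially valued.

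\begin{assumption}\label{ass}
Let $\Lambda$ be a quotient of a power series ring over $k$ in finitely many variables. Let $(\mathbb Y,\mathbb D)$ be a formal snc pair of dimension $d$, projective over $\Spf\Lambda$, whose reduced special fibre $\mathbb Y_s$ is connected. Write $(Y,D)$ for the Berkovich generic fibre, $\red\colon Y\to\mathbb Y_s$ for the reduction map, and $U=Y\setminus D$. We assume:
\begin{enumerate}
\item $K_{\mathbb Y}+\mathbb D$ has a section $\omega$ whose divisor $\mathbb W$ is supported on $\mathbb D$. The components of $\mathbb D$ outside $\mathbb W$, and the strata they cut out, are called \emph{essential}.
\item There is an essential $0$-stratum.
\item There is a birational contraction of $(\mathbb Y,\mathbb D)$ to a dlt pair, projective over $\Lambda$, with relatively trivial log canonical class.
\item There are rational functions $\varphi_1,\dots,\varphi_N$ on $\mathbb Y$, regular on $U$, such that for every $C$ the set $\{u\in U:\max_j|\varphi_j(u)|\le C\}$ is closed in $Y$.
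\end{enumerate}
\end{assumption}

This is \cite[Assumption 1.1]{KWY}, except that the sets in (4) are there required to be compact, which is stronger.

\begin{example}
For $\Lambda=k$ the basic case is an snc compactification of a smooth log Calabi-Yau variety with maximal boundary which is affine, or proper over an affine variety. For $\Lambda=k[[t]]$ it is a maximal degeneration of compact Calabi-Yau varieties.
\end{example}

Let $\Sigma$ be the cone complex dual to the essential strata, and $\Sigma(\mathbb Z)$ its set of integer points. The valuations of local equations of the essential components define a continuous map $\tau\colon U\to|\Sigma|$. For a $d$-dimensional cone $\sigma$ we write $\sigma^\circ$ for its interior, $M_\sigma=\mathbb Z^d$ for its lattice and $o_\sigma$ for its $0$-stratum. Equations $x_1,\dots,x_d$ for the branches of $\mathbb D$ at $o_\sigma$ identify $\red^{-1}(o_\sigma)$ with the open unit polydisk, and $\tau^{-1}(\sigma^\circ)$ with an open subset of the analytic torus $T=\mathbb G_m^d$.

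\begin{notation}
Let $\NE$ be the monoid of effective curve classes on $\mathbb Y_s$. Degrees are measured with a fixed ample class, so that finitely many classes have any given degree. Let $R=\mathbb Q[\NE]$, with $\mathbb Z$ in place of $\mathbb Q$ if $U$ contains no complete rational curve. Let $\fm\subset R$ be the maximal monomial ideal, and $\widehat R$ the ring of all formal sums $\sum a_\beta z^\beta$. Let $R_l$ be the quotient of $\widehat R$ by the sums of monomials of $\fm^l$.

If $\NE$ is finitely generated, then $R_l=R/\fm^l$. Otherwise infinitely many monomials survive in $R/\fm^l$, and $R_l$ is the ring in which the sums below have a meaning. Whenever those sums lie in the subring $R/\fm^l$, the statement and proof of Theorem \ref{thm}(3) hold with this subring in place of $R_l$.
\end{notation}

The mirror algebra is the free module $A=\bigoplus_{P\in\Sigma(\mathbb Z)}\widehat R\,\theta_P$ with the multiplication rule
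\begin{equation}\label{eq:rule}
\theta_{P_1}\cdots\theta_{P_n}=\sum_{Q,\beta}\chi(\bP,Q,\beta)\,z^\beta\theta_Q,\qquad \bP=(P_1,\dots,P_n).
\end{equation}

\begin{construction}[{\cite[Construction 1.10]{KWY}}]\label{const}
Choose a maximal cone $\sigma\ni Q$ and a small general polytope $\cG\subset\sigma^\circ$ near the ray through $Q$. Precisely, $\cG$ lies in the interior of a maximal cone containing $Q$ in a subdivision of $\Sigma$ which is fine enough for $\beta$. Put $G=\tau^{-1}(\cG)$. Choose a \emph{gluing}, that is, an isomorphism $\alpha$ over $\cG$ from $G$ to the preimage of $\cG$ in $T$. Let $T_Q\supset T$ be the toric variety of the cone $\mathbb R_{\ge0}(-Q)$.

On $\mathbb P^1$, with coordinate $w$, mark the points $1$, $\infty$ and distinct points $p_1=0,p_2,\dots,p_n$ with $|p_i|<1$. Consider stable maps to $Y\cup_GT_Q$ whose domain stabilizes to this curve, such that:
\begin{enumerate}
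\item the part over $|w|\le1$ is a disk in $Y$ of type $\bP$ and class $\beta$ (Definition \ref{def:disk});
\item the part over $|w|\ge1$ maps to $T_Q$, and meets the toric boundary only at $\infty$, with contact order $-Q$.
\end{enumerate}
Record the $p_i$ and the image of $1$. Then $\chi(\bP,Q,\beta)$ is the virtual degree of the resulting map, near its fibre over a point of the skeleton of $M_{0,n+2}\times G$.
\end{construction}

\begin{theorem}[{\cite[Theorem 1.11]{KWY}}]\label{thm}
Under Assumption \ref{ass}:
\begin{enumerate}
\item The number $\chi(\bP,Q,\beta)$ is defined and independent of all choices. If $U$ contains no complete rational curve, it is a non-negative integer.
\item For given $\bP$, finitely many $Q$ occur in \eqref{eq:rule}. There is a commutative associative $\widehat R$-algebra structure on $A$, with unit $\theta_0$, satisfying \eqref{eq:rule} for all $n$.
\item For each $l>0$, the algebra $A_l=A\otimes R_l$ is finitely generated and flat over $R_l$. These algebras and their bases are compatible, and give a flat map $\Spf\varprojlim A_l\to\Spf\widehat R$.
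\end{enumerate}
\end{theorem}

\subsection{Why the rule is associative}
Once the degree is bounded, finitely many walls divide $|\Sigma|$ into chambers. In a chamber, count the disks with one marked point, of type $P$, whose boundary circle has an arbitrary winding vector $v$. Recording $v$ by a monomial $X^v$ gives a Laurent polynomial $\vartheta_P$. We prove two geometric facts.
\begin{itemize}
\item[(A)] Disks of type $\bP$ are counted by $\vartheta_{P_1}\cdots\vartheta_{P_n}$.
\item[(B)] The coefficient of $X^Q$ in this product is the same in all chambers containing $Q$.
\end{itemize}
Fact (B) says only that $\chi$ is well defined. At this point the known arguments either compare the whole of $\vartheta_P$ on the two sides of a wall, or stretch an edge of a tropical curve and cut it. Neither is necessary. Multiplication by $\vartheta_{Q-v}$ moves any exponent $v$ of a lowest order term to a point $Q$ on the wall, where (B) applies. So lowest order terms pass through walls, and this forces \eqref{eq:rule} to hold for the Laurent polynomials $\vartheta_P$. See Proposition \ref{prop:key}.

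As a result we do not need the spaces of spines of \cite{KY,KWY}, the counts of individual spines, their deformation invariance, their independence of the base point, or the formula for concatenating them. There are two further simplifications. Factoring the boundary loop of a disk embeds the moduli space in a Kontsevich space (Proposition \ref{prop:embed}). This replaces the formal models of the glued target, and the comparison of a compact with a boundaryless moduli space. And we cross a codimension one cone of $\Sigma$ by Hensel's lemma, with no use of almost minimal models or of the SYZ fibration along $1$-strata.

Apart from standard facts, we quote Koll\'ar's theorem on minimal log canonical centers, the slope formula, Givental's contraction of the graph space, two flatness theorems of Ducros, and the virtual classes of Porta and Yu by which $\chi$ is defined. Each is stated where it is first used. No result of \cite{KY} or \cite{KWY} is used.

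\medskip\noindent\textbf{Related works.}
The closest earlier works are \cite{KWY} and its predecessor \cite{KY}, and several of our tools come from them: the inductive construction of walls, the use of the maximum principle against bubbling into $D$, the linear homotopy between gluings, and the use of flatness over the skeleton to reach general disks. Lemma \ref{lem:generic} is a special case of their theory of skeletal curves, with a direct proof. The degeneration behind (A) is a variant of that in the gluing formulas of \cite{Yu,KY}. Reading structure constants from products of local theta functions goes back to \cite{GHK,GHS}, where it rests on a consistent scattering diagram. Shifting a leading exponent by a theta function occurs in proofs that the trace pairing is non-degenerate \cite{Man,KY}; we have not seen it used to prove associativity. Gross and Siebert \cite{GS} prove associativity for structure constants defined by punctured log curves. For comparisons of the two theories in special cases, see \cite{Joh,HY}.

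\medskip\noindent\textbf{Conventions.}
We extend scalars to a complete discretely valued field $K\supset k$ over which the gluing is defined. We put $\val=-\log|\cdot|$, with $\val K^\times\subset\mathbb Q$, and take all polytopes rational. As the residue characteristic is zero, $\exp$ and $\log$ are inverse isometries between $\{|\xi|<1\}$ and $\{|u-1|<1\}$.

\section{Topology of the essential dual fan}

We use Koll\'ar's theorem \cite[Theorem 10]{Kol} in the following form. \emph{Consider a dlt pair, projective over $\Lambda$, with trivial log canonical class and connected closed fibre. If it has a $0$-stratum, then every stratum contains one, and any two $0$-strata are joined by a chain of complete $1$-strata.}

The theorem is printed for a base essentially of finite type over a field; like \cite{KWY}, we also use it over a complete local base. Its proof is an induction by adjunction with three inputs: torsion-freeness of higher direct images, the Koll\'ar--Shokurov connectedness theorem, and the klt minimal model program with scaling. Over $\Lambda$, the first two follow from the injectivity and vanishing theorems of \cite{Mur}, and the third is proved in \cite{LM}.

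\begin{lemma}\label{lem:fan}
Statements (1) and (2) hold for $\Sigma$ and all its finite rational subdivisions.
\begin{enumerate}
\item Every maximal cone has dimension $d$.
\item Two maximal cones containing a point $Q$ are joined by a chain of maximal cones in which consecutive members share a facet containing $Q$.
\item A $(d-1)$-cone of $\Sigma$ lies in exactly two maximal cones if its stratum is contained in $\mathbb Y_s$. Otherwise it lies in exactly one, and we call it a \emph{boundary facet}.
\end{enumerate}
\end{lemma}

\begin{proof}
By Grothendieck's existence theorem we may work with $\Lambda$-schemes. Let $(\mathcal X,\Delta)$ be the dlt model. The image of $\mathbb W$ on $\mathcal X$ is effective and relatively trivial, so it is zero or contains the closed fibre. In the second case a monomial valuation at an essential $0$-stratum would have negative log discrepancy for $(\mathcal X,\Delta)$. Hence $\omega$ generates $K_{\mathcal X}+\Delta$.

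Take a common log resolution. For each of the three models, the nonzero rational points of the essential dual fan are the divisorial valuations along which $\omega$ has a simple pole. So the fan of the resolution subdivides both $\Sigma$ and the fan of $\mathcal X$. Statements (1) and (2) hold for a fan if and only if they hold for a subdivision. For $\mathcal X$ they are Koll\'ar's theorem, applied to $\mathcal X$ and, by adjunction, to its strata. The closed fibres of the strata are connected because $\Lambda$ is henselian.

A $1$-stratum not contained in $\mathbb Y_s$ is finite over $\Lambda$, so has a single closed point. Now let $\rho$ be the cone of a $1$-stratum in $\mathbb Y_s$. A general valuation in $\rho$ is centered in the closed fibre. In the fan of $\mathcal X$ it is therefore interior to a maximal cone, or to the cone of a complete $1$-stratum. Such a curve contains at most two $0$-strata by adjunction, and at least two by (1) and the residue theorem. So $|\Sigma|$ is a manifold at a general point of $\rho$, which gives (3).
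\end{proof}

\section{Bounding the tropicalizations of disks}

In this section the ground field is a complete algebraically closed extension of $K$. Put $B=\{|w|\le1\}$, $B^\circ=\{|w|<1\}$ and $S=\{|w|=1\}$.

\begin{definition}\label{def:disk}
Let $p_1,\dots,p_n\in B^\circ$ be distinct rational points. Let $\widetilde B$ be obtained by attaching finitely many trees of projective lines, called \emph{bubbles}, to $B$, and mark a smooth point $\tilde p_i$ over each $p_i$. A \emph{disk} is a map $f\colon\widetilde B\to Y$ such that every contracted line has at least three special points.

The disk has \emph{type} $\bP$ if $f(\tilde p_i)$ lies on the stratum of the smallest cone containing $P_i$, and $f^*D_j=\sum_iP_{ij}\tilde p_i$ for every component $D_j$ of $D$. Here $P_{ij}$ is the coordinate of $P_i$ along $D_j$, which is zero if $D_j$ is not essential.

The tangent directions at a type 2 point $\zeta$ form a projective line over the residue field, and $\red\circ f$ maps this line to $\mathbb Y_s$. Let $[\zeta]\in\NE$ be its class, which is zero for almost all $\zeta$. The \emph{class} $[f]$ is the sum of the $[\zeta]$, the Gauss point of $B$ excepted. The class of a subset of $\widetilde B$ is defined in the same way.
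\end{definition}

Let $F$ be an effective Cartier divisor on $\mathbb Y$ not containing $f(B)$. The slope formula \cite[Theorem 2.6]{KRZ} says that $\val F\circ f$ is piecewise affine on $B$, that its outgoing slopes at an interior type 2 point $\zeta$ add up to $F\cdot[\zeta]$, and that its slope towards a point of $f^*F$ is the multiplicity. Sum over an open disk $\Delta\subset B$. The slope with which $\val F\circ f$ enters $\Delta$ is then
\begin{equation}\label{eq:slope}
\deg(f^*F|_\Delta)-F\cdot[\Delta].
\end{equation}
Letting $F$ run through the essential components gives the velocity of $\tau f=\tau\circ f$.

\begin{lemma}\label{lem:walls}
There are successive finite rational subdivisions $\Sigma_0=\Sigma,\Sigma_1,\dots$ with the following property. Let $\Wall_e$ be the union of the cones of $\Sigma_e$ of dimension less than $d$. If $f\colon B\to U$ has degree at most $e$, then $\tau f$ is constant or has image in $\Wall_e$.
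\end{lemma}

The same then holds for increasing unions of closed disks, so for open disks and for $\mathbb A^1$.

\begin{proof}
For $e=0$ all velocities vanish. Let $e>0$. Consider a maximal cone $\sigma$ of $\Sigma$, a cone $\fd\subset\sigma$ of $\Sigma_{e-1}$, and a vector $u=(D_j\cdot\gamma)_j\in M_\sigma$, where $\gamma\in\NE$ has degree $e$. There are finitely many such triples. Choose $\Sigma_e$ so that $\Wall_e\supset(\fd+\mathbb Ru)\cap\sigma$ whenever $\dim(\fd+\mathbb Ru)<d$.

Let $f$ have degree $e$. Let $\zeta$ be the boundary point of the smallest closed disk containing all the points which contribute to $[f]$. The open disks directly below $\zeta$ have degree less than $e$. On each of them $\tau f$ is constant or has image in $\Wall_{e-1}$. By \eqref{eq:slope}, the rest of $B$ maps to a segment $I$ which leaves $\tau f(\zeta)$ with velocity $u=(D_j\cdot[f])_j$.

We are done if $I$ is a point or lies in $\Wall_0$. So suppose that $I$ is not a point and that its interior lies in some $\sigma^\circ$. Let $\fd$ be the smallest cone of $\Sigma_{e-1}$ containing $\tau f(\zeta)$. It is enough to show that $\dim(\fd+\mathbb Ru)<d$, and we may assume $\dim\fd\ge d-1$. The downward velocities at $\zeta$ vanish if $\dim\fd=d$, and are tangent to $\fd$ if $\dim\fd=d-1$.

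If $\tau f(\zeta)\in\sigma^\circ$, then $[\zeta]=0$, so the downward velocities add up to $-u\neq0$. Thus $\dim\fd=d-1$ and $u$ is tangent to $\fd$, as required.

Otherwise $\tau f(\zeta)$ is interior to a facet $\rho$ of $\sigma$. The line of directions at $\zeta$ maps to the $1$-stratum of $\rho$. The upward direction goes to $o_\sigma$ and the general direction does not. So the stratum is complete and the map is onto. By Lemma \ref{lem:fan}(3), some downward direction goes to a second essential $0$-stratum. In that direction $\tau f$ leaves $\rho\supset\fd$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:walls}
Let $f$ be a disk of type $\bP$ and degree at most $e$. Let $\Gamma\subset B$ be the convex hull of the Gauss point and the $p_i$, with retraction $\pi\colon\widetilde B\to\Gamma$.
\begin{enumerate}
\item If $\zeta\in\Gamma$, $f(\zeta)\in U$ and $\tau f(\zeta)\notin\Wall_e$, then $\pi^{-1}(\zeta)$ contains no bubble, $\tau f$ is constant on it, and its class is zero.
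\item The velocity of $\tau f|_\Gamma$ is integral, and bounded in terms of $\bP$ and $e$. Away from the branch points of $\Gamma$ it changes at no more than $e$ points, and these map to $\Wall_e$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the lemma, $\tau f$ is constant on each open disk of $B\setminus\Gamma$ attached at $\zeta$. A bubble carries at most one marked point, so by stability it is not contracted. If there is one over $\zeta$, take a non-contracted line in it nearest to $B$. This line contains an $\mathbb A^1$ which maps to $U$ and whose tropical image contains $\tau f(\zeta)$. By the lemma this $\mathbb A^1$ maps into a polydisk $\red^{-1}(o_\sigma)$, contradicting Liouville's theorem. Thus $\pi^{-1}(\zeta)$ reduces to the single point $o_\sigma$, and (1) follows. Statement (2) follows from (1) and \eqref{eq:slope}.
\end{proof}

\section{The moduli space of capped disks}

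We will vary the base point, vary the gluing, and degenerate the domain. One moduli space serves all three purposes.

\subsection{Charts}
Let $Z$ be an essential $0$-stratum, or an essential $1$-stratum contained in $\mathbb Y_s$. It contains one or two essential $0$-strata. Choose rational functions $x=(x_1,\dots,x_d)$ which at each of these points are equations for the branches of $\mathbb D$. If $Z$ is a curve, let $x_1,\dots,x_{d-1}$ vanish on it. This is possible because line bundles on a semilocal scheme are trivial.

Choose an embedding $\mathbb Y\subset\mathbb P^r_\Lambda$ with coordinates $s_0,\dots,s_r$, such that $x_j=s_j/s_0$ for $j\le d$, and $s_0,s_{d+1},\dots,s_r$ do not vanish at these points. Define $x_j=s_j/s_0$ also for $j>d$. Generators of the maximal ideal of $\Lambda$ then make $Y$ a closed subspace of $\mathbb P^r\times\mathbb B$, with $\mathbb B$ an open unit polydisk.

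Let $Z'\subset Z$ be an open neighborhood of these points along which $s_0s_{d+1}\cdots s_r\ne0$, the $dx_1,\dots,dx_d$ are a basis of differentials, $\mathbb D=\operatorname{div}(x_1\cdots x_d)$, and
\[\omega=\kappa\, d\log x_1\wedge\dots\wedge d\log x_d\quad\text{with $\kappa$ a unit.}\]
Put $\Omega=U\cap\red^{-1}(Z')$. Let $y\in\Omega$ and $\lambda\in T$, and suppose that $\lambda x(y)$ and $x(y)$ have the same reduction in $\mathbb A^d$. By Hensel's lemma there is a unique point $\lambda\cdot y$ with the same reduction as $y$ and with $x(\lambda\cdot y)=\lambda x(y)$. It depends analytically on $(\lambda,y)$. When $Z$ is a point, this is just multiplication in $T$.

The image $\tau(\Omega)$ is either $\sigma^\circ$, or the union of two open maximal cones with the interior of a common facet. Let $\cG\subset\tau(\Omega)$ be a connected finite union of $d$-dimensional polytopes, and put $G=\Omega\cap\tau^{-1}(\cG)$.

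\subsection{Capped disks}

\begin{definition}\label{def:caps}
Let $V_0$ be a connected quasi-smooth strictly $K$-analytic space. A \emph{family of caps} over $V_0$ consists of the following.
\begin{enumerate}
\item A family $\mathcal C\to V_0$ of proper nodal curves of genus zero, with maps $w_1,\dots,w_m\colon\mathcal C\to\mathbb P^1$ of degree one on the fibres. The domains $B_i=\{|w_i|\le1\}$ are to be disjoint, and identified with $B\times V_0$ by $w_i$. Put $S_i=\{|w_i|=1\}$ and $E=\mathcal C\setminus\bigcup B_i^\circ$.
\item A section $q$ of the smooth locus of $E$, and disjoint sections $p$ of the $B_i^\circ$, each labelled by a point of $\Sigma(\mathbb Z)$.
\item For each $i$, an embedding $(w,y)\mapsto(w,\psi_i(w,y))$ of $S_i\times G$ as an analytic domain of $S_i\times\Omega$, of the form
\[\psi_i(w,y)=c_i\,w^{v_i}\,u_i(w,y)\cdot y.\]
Here $c_i\in T(K)$, $v_i\in\mathbb Z^d$, and $u_i\colon S_i\times G\to T$ satisfies $|u_i-1|<1$.
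\end{enumerate}
Put $V=V_0\times G$. A \emph{capped disk} over $(a,y)\in V$ consists of disks $f_i\colon\widetilde B_i\to Y$ with no bubbles over $S_i$, and a map $g\colon E\to G$, such that
\[g=\exp(\xi)\cdot y\ \text{ with }\ |\xi|<1,\ \xi(q)=0,\qquad f_i=\psi_i(w_i,g)\ \text{ on }S_i.\]
Fix classes $\beta_i$ of degree at most $e$. Let $\cM^+$ be the stack of capped disks with $[f_i]=\beta_i$. Let $\cM\subset\cM^+$ be the substack where each $f_i$ has the type given by the labels, and $\Phi\colon\cM\to V$ the projection.
\end{definition}

\begin{proposition}\label{prop:embed}
\leavevmode
\begin{enumerate}
\item The classes $[f_i]$ are locally constant in families of capped disks.
\item Both $\cM^+$ and $\cM$ are locally closed substacks of $\mathcal K^{\mathrm{an}}\times V$, for a proper algebraic Deligne-Mumford stack $\mathcal K$. In particular $\Phi$ is separated and boundaryless.
\item Let $\delta>0$. Over a compact subset of $V$, the capped disks with no bubble and no zero of any $s_j\circ f_i$ over $|w_i|\ge\exp(-\delta)$ lie in a compact subset of $\cM^+$.
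\end{enumerate}
\end{proposition}

We use the proper stack of genus zero stable maps to $\mathbb P^1\times\mathbb P^r$ of bidegree $(1,e')$. By \cite[Main Lemma]{Giv} it has a morphism to the projective space of tuples $[F_0:\dots:F_r]$ of binary forms of degree $e'$. The tuple defines the stable map away from the vertical components. Its common zeros are the points under the vertical trees, with the degrees of these trees as multiplicities.

\begin{proof}
On $S_i$ the map $f_i$ has the same reduction as $y$. Put $c_{ij}=1$ and $v_{ij}=0$ for $j>d$. For $1\le j\le r$ we then have on $S_i$
\[x_j\circ f_i=c_{ij}\,x_j(y)\,w^{v_{ij}}\exp(\phi_{ij}),\qquad|\phi_{ij}|<1 .\]
For a Laurent series $\phi$ on the circle, write $\phi^-$ for the terms of negative degree and $\phi^+$ for the rest. Multiply the $j$-th homogeneous coordinate of $f_i$ by the unit $\exp(-\phi_{ij}^+)$. The resulting map to $\mathbb P^r$ extends over $|w|\ge1$, with affine coordinates $c_{ij}x_j(y)w^{v_{ij}}\exp(\phi_{ij}^-)$. Its graph is a marked stable map $\gamma_i$ to $\mathbb P^1\times\mathbb P^r$.

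The tuple of $\gamma_i$ can be normalized so that $F_0$ and the $F_j/(c_{ij}x_j(y))$ are monic polynomials in $w$ with all roots in $B^\circ$. Their degrees are $e_i$ and $e_i+v_{ij}$. By \eqref{eq:slope} applied to $\{s_0=0\}$, the number $e_i$ is the degree of $[f_i]$ in $\mathbb P^r$. Fix the $e_i$. The coefficients of all these polynomials range over an open polydisk $\mathcal Q$. Let $\mathcal K$ be the product of the $m$ stacks of marked stable maps. Let $\mathcal N\subset\mathcal K^{\mathrm{an}}\times V$ be the locally closed substack where the tuples have this form and the markings lie over the sections $p$. It is proper over $\mathcal Q\times V$.

We claim that the capped disks form a closed substack of $\mathcal N$. Take a family $(\gamma_i)$ in $\mathcal N$ over an affinoid base. It determines the $\phi_{ij}^-$. In the first $d$ coordinates, the boundary condition requires
\begin{equation}\label{eq:fixed}
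(\xi|_{S_i})^-=\phi_i^--\bigl(\log u_i(w,\exp(\xi)\cdot y)\bigr)^- .
\end{equation}
The map $\xi\mapsto((\xi|_{S_i})^-)_i$ is an isometry from the functions on $E$ vanishing at $q$ onto the tuples $(\nu_i)$ of series with only negative terms. Its inverse is $\sum_i(\nu_i-\nu_i(q))$; it is injective because a function with no negative terms extends to $\mathcal C$. The last term of \eqref{eq:fixed} is a power series in $\xi$ with coefficients bounded by $\sup|u_i-1|<1$. So successive approximation gives a unique solution with $|\xi|<1$. The solution is a convergent power series in the $\phi_i^-$, so this holds over any affinoid base.

Now $\xi$ determines the loops $\ell_i=\psi_i(w_i,\exp(\xi)\cdot y)\colon S_i\to Y$, and hence the $\phi_{ij}^+$. This leaves one candidate for $f_i\colon\widetilde B_i\to\mathbb P^r\times\mathbb B$. Its first component is $\exp(\phi_i^+)\gamma_i$. Its second is the part of non-negative degree of the $\mathbb B$-component of $\ell_i$. We obtain a capped disk exactly when this candidate satisfies the equations of $Y$ and restricts to $\ell_i$. These conditions ask that certain sections vanish identically on flat families of curves, so they define a closed substack. This proves the claim.

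For (1), note that $\gamma_i$ and $f_i$ have the same reduction on $\widetilde B_i$. So the stable reduction of $\gamma_i$ has horizontal component $\mathbb P^1\times\{\red y\}$, and its other non-contracted components lie over $0$ and $\infty$. Those over $0$ map to $\mathbb Y_s$, with total class $[f_i]$. For each class, the stable maps of this shape form a Zariski closed set. The preimage of a closed set under reduction is open, so each value of $[f_i]$ is taken on an open set.

Thus $\cM^+$ is closed in $\mathcal N$. The condition of type consists of closed conditions at the marked points and the open condition that there be no further intersection with $D$. This gives (2). The disks in (3) lie over a compact subset of $\mathcal Q\times V$, which gives (3).
\end{proof}

\subsection{The virtual degree}
We use two results of Porta and Yu.
\begin{itemize}
\item For a proper flat family of curves $C$ and a smooth separated map of rigid spaces $\mathcal Z\to C$, the sections $s$ form a derived analytic space over the base, with tangent complex $R\Gamma(C,s^*T_{\mathcal Z/C})$ \cite[Theorem 1.1 and \S8]{PY1}.
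\item A derived lci map has a virtual class, compatible with base change and products \cite[\S\S2--4]{PY2}. If the source is Deligne-Mumford, the target is a space, and the map is proper of relative virtual dimension zero, then pushing forward gives its \emph{virtual degree}, a locally constant $\mathbb Q$-valued function on the target. It commutes with base change, is additive in disjoint unions and multiplicative in fibre products, and is the usual degree for a finite \'etale map.
\end{itemize}

Glue the $B_i\times Y$ to $E\times G$ by the $\psi_i$. The result is smooth over $\mathcal C$, and separated because the graph of $\psi_i$ is closed. The marked curves $C=E\cup\bigcup\widetilde B_i$ form a smooth stack of relative dimension zero over $V_0$, and a capped disk is a section of the glued space pulled back to $C$. Impose the contact orders by the derived vanishing of jets, as in \cite[\S8]{PY2}. This gives $\cM$ a derived structure. Its tangent complex relative to $G$ and the stack of curves is $R\Gamma(C,\mathcal E(-q))$, where $\mathcal E$ is glued from the $f_i^*T_Y(-\log D)$ and $g^*T_G$.

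The form $\omega$ trivializes $\det\mathcal E$ on each piece, and the transition functions reduce to $1$. So $\deg\mathcal E=0$, and $\Phi$ is derived lci of relative virtual dimension zero.

\section{Properness over the skeleton}

For $b\in\cG$ let $\eta_b\in G$ be the monomial point with $\val x=b$. It is defined over any extension of $K$. Taking these points in all fibres of $V\to V_0$ gives a closed subset $\Sk\subset V$ homeomorphic to $V_0\times\cG$. In particular $\Sk$ is connected. We impose the condition
\begin{equation}\label{eq:W}
\text{for each $i$, every cone of $\Wall_e$ which meets $\cG+\val c_i$ is tangent to $v_i$.}
\end{equation}

\begin{proposition}\label{prop:proper}
If \eqref{eq:W} holds, then $\Phi^{-1}(\Sk)\to\Sk$ is topologically proper.
\end{proposition}

We prove this by estimates on a dense set of disks. For $a\in V_0$ let $K_a$ be the completed algebraic closure of $\mathcal H(a)$. Call $b\in\cG$ \emph{generic} for $a$ if it lies in some $\sigma^\circ$ and its coordinates are $\mathbb Q$-linearly independent modulo $\val K_a^\times$. That group is countable, so generic points are dense. A \emph{generic disk} is a rigid point of the fibre of $\Phi$ over $\eta_b\in G_{K_a}$, with $b$ generic.

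\begin{lemma}\label{lem:dense}
For each $a$, the generic disks are dense in $\Phi^{-1}(\{a\}\times\cG)$.
\end{lemma}

\begin{proof}
By \cite[Theorems 10.3.7, 10.3.2]{Duc}, a map to a reduced analytic space is flat near every point lying over an Abhyankar point of maximal rank. By \cite[Theorem 9.2.3]{Duc}, a flat boundaryless map is open. Apply these over $K_a$ to an \'etale atlas of $\cM$. It follows that every neighborhood of a point over $\eta_b$ meets the fibre over $\eta_{b'}$ for all $b'$ near $b$. Take $b'$ generic. Rigid points are dense in that fibre.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $(f_i,g)$ be a generic disk over $a$.
\begin{enumerate}
\item If $z\in B_i(K_a)$ and $f_i(z)\in U$, then $\tau f_i(z)$ is interior to a maximal cone and lies on no rational linear hyperplane.
\item If there are no bubbles, $\Phi$ is \'etale at this point.
\end{enumerate}
\end{lemma}

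\begin{proof}
Write $y_1,\dots,y_d$ for the coordinates of $\eta_b$. The field $\mathcal H(\eta_b)$ has the same residue field as $K_a$, which is algebraically closed of characteristic zero. So its finite extensions are obtained by extracting roots. Hence the disk is defined over the field $L$ of convergent series $\sum a_\mu y^\mu$, with $a_\mu\in K_a$ and $\mu\in\frac1n\mathbb Z^d$ for some $n$. Every $h\in L^\times$ has a unique dominant term $a_\mu y^\mu$. The derivations $\partial_j=y_j\,\partial/\partial y_j$ satisfy
\begin{equation}\label{eq:der}
|\partial_jh/h-\mu_j|<1,\qquad\text{and}\qquad|\partial_jh|<1\ \text{ if }|h|\le1 .
\end{equation}

Let $f$ be the restriction of $f_i$ to $B_i$. Differentiating its coefficients gives vector fields $\partial_jf$ along $f$. They are sections of $f^*T_Y(-\log D)$, because $f^{-1}(D)$ is defined over $K_a$. So $J=\omega(\partial_1f,\dots,\partial_df)$ is an analytic function on $B_i$. On the circle, $x\circ f=c_i\,y\,w^{v_i}\exp(\phi_i)$. Therefore the matrix $\partial_j\log(x\circ f)$ reduces to the identity there, and $|J-\kappa(o_\sigma)|<1$. By the maximum principle this inequality holds on all of $B_i$. In particular $|J|=1$ everywhere.

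At the reduction of $f(z)$ choose functions $x'_1,\dots,x'_d$ whose differentials are a basis, the first $d'$ of them defining the essential components through that point. There $\omega$ is a regular multiple of
\[d\log x'_1\wedge\dots\wedge d\log x'_{d'}\wedge dx'_{d'+1}\wedge\dots\wedge dx'_d .\]
Since $\partial_jz=0$, we may compute $J(z)$ by applying the $\partial_j$ to the coordinates $x'(f(z))\in L^d$. By \eqref{eq:der}, the equality $|J(z)|=1$ forces $d'=d$, and forces the dominant exponents of these $d$ coordinates to be linearly independent. Their valuations are then $\mathbb Q$-linearly independent, which is (1).

If there are no bubbles, the $\partial_jf_i$ and $\partial_jg$ glue to a frame of $\mathcal E$. Then $R\Gamma(C,\mathcal E(-q))=0$, which is (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proper}]
Fix a compact subset of $V_0$. We show that all generic disks over it satisfy three uniform estimates.

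\smallskip\noindent\emph{(a) There is $\delta>0$ for which the condition of Proposition \ref{prop:embed}(3) holds.}

The path $\tau f_i|_\Gamma$ leaves $b+\val c_i$ with velocity $v_i$. This point lies on no rational linear hyperplane. By \eqref{eq:W} there is a uniform $\delta$ such that $b+\val c_i+[0,\delta]v_i$ misses $\Wall_e$. Shrink $\delta$ so that all marked points lie in $|w_i|<\exp(-\delta)$. By Corollary \ref{cor:walls}, the annulus $|w_i|\ge\exp(-\delta)$ carries no bubble and maps into $\tau^{-1}(\sigma^\circ)\subset\Omega$. No $s_j$ vanishes there.

\smallskip\noindent\emph{(b) There is $\epsilon>0$ such that, for each section $p$, the part of $\widetilde B_i$ over $|w_i-p|<\epsilon$ maps into one of the standard closed polydisks of $\mathbb P^r$.}

Let $h(s)$ be the image under $\tau f_i$ of the point of radius $\exp(-s)$ about $p$. By Corollary \ref{cor:walls}(2), $|h(s)|\le C(1+s)$, where $C$ denotes uniform constants. Beyond a uniform time $s_*$ the tree $\Gamma$ no longer branches. After that, $h$ bends at most $e$ times, each time on $\Wall_e$.

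Suppose $s>s_*$ and $h(s)\in\Wall_e$. Let $s'$ be the last bending time in $(s_*,s)$, or $s_*$ if there is none. Then $h([s',s])$ is a straight segment. At each rational time, $h$ equals $\tau f_i(z)$ for some $z\in K_a$. So by Lemma \ref{lem:generic} the segment lies in a maximal cone and in no rational linear hyperplane. One of the finitely many integral linear forms $\ell$ defining the walls of that cone vanishes at $h(s)$. The slope of $\ell\circ h$ is then a nonzero integer, and
\[s-s'\le|\ell(h(s'))|\le C(1+s').\]
Using this at most $e+1$ times bounds $s$ uniformly. For all later times $h$ stays off $\Wall_e$, hence in a single open cone $\sigma'^\circ$.

If $f_i(p)\in U$, then $\tau f_i(p)\notin\Wall_e$ by Lemma \ref{lem:generic}. If $f_i(p)\in D$, then $p$ is itself the marked point and carries no bubble. In both cases Corollary \ref{cor:walls}(1) shows that a disk about $p$ of uniform radius carries no bubble and maps into the closure of $\red^{-1}(o_{\sigma'})$. This gives (b), and shows that all bubbles map to $U$.

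\smallskip\noindent\emph{(c) For each $\epsilon'>0$, the functions $\varphi_j\circ f_i$ are uniformly bounded over the set where $|w_i-p|>\epsilon'$ for all $p$.}

For a fixed $\mu$, the function $\prod_p(w_i-p)^\mu\cdot\varphi_j\circ f_i$ is analytic on $B_i$. It is uniformly bounded on $S_i$, hence on $B_i$. And $\varphi_j\circ f_i$ is constant on bubbles.

\smallskip
By (a), the closure of these generic disks in $\cM^+$ is compact. The universal curve over $B_i^\circ$ is flat and boundaryless over $\cM^+$, hence open. So the condition that an open part of it map into a given closed set is closed. Therefore a disk in the closure satisfies (b). By (c) and Assumption \ref{ass}(4), it meets $D$ only over the sections $p$.

By (b), a bubble of this disk over $|w_i-p|<\epsilon$ would be contracted, which stability forbids. So for all nearby disks $f_i^*D_j$ is a finite divisor near $p$, of constant degree. Hence the contact orders are the prescribed ones. The incidence with the strata is a closed condition. Thus the closure lies in $\cM$, and we conclude by Lemma \ref{lem:dense}.
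\end{proof}

\begin{deflemma}\label{def:degree}
Assume \eqref{eq:W}. Each point of $\Sk$ has a neighborhood $O\subset V$ and an open and closed substack $\widetilde O\subset\Phi^{-1}(O)$ which is proper over $O$ and contains all the fibres over $O\cap\Sk$. The virtual degree of $\widetilde O\to O$ is the same at all points of $\Sk$. We call it the \emph{degree} of the family.
\end{deflemma}

\begin{proof}
Take a relatively compact open neighborhood $\mathcal U\subset\cM$ of the fibre. By Proposition \ref{prop:proper}, the sets $\Phi(\partial\mathcal U)$ and $\Phi(\Phi^{-1}(\Sk)\setminus\mathcal U)$ are closed. Choose $O$ disjoint from both, and put $\widetilde O=\mathcal U\cap\Phi^{-1}(O)$. This is topologically proper over $O$, hence proper by Proposition \ref{prop:embed}(2). Two choices agree after shrinking $O$. So the virtual degree is a well defined locally constant function on the connected set $\Sk$.
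\end{proof}

\section{Structure constants}

Fix $e$. All classes in this section have degree at most $e$. A \emph{chamber} is a closed maximal cone of $\Sigma_e$.

\begin{definition}
Let $\fc\subset\sigma$ be a chamber and $v\in M_\sigma$. The \emph{standard family} has $m=1$, $\mathcal C=\mathbb P^1\times V_0$ and $\psi(w,y)=w^v\cdot y$. Here $V_0$ is the space of all $(p_1,\dots,p_n,q)$ with the $p_i\in B^\circ$ distinct and $|q|\ge1$, allowing $q=\infty$. For a polytope $\cG$ in the interior of $\fc$, condition \eqref{eq:W} is empty. Let $N_\fc(\bP,v,\beta)$ be the degree of this family. It does not depend on $\cG$, since any two such polytopes lie in a third.
\end{definition}

By \eqref{eq:slope}, the moduli space is empty unless
\begin{equation}\label{eq:weight}
v_j=\textstyle\sum_iP_{ij}-D_j\cdot\beta\quad\text{for each component $D_j$ through $o_\sigma$.}
\end{equation}

\begin{proposition}\label{prop:indep}
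\leavevmode
\begin{enumerate}
\item $N_\fc(\bP,v,\beta)$ does not depend on the chart. If $Q\in\fc$ and $\cG$ is interior to $\fc$, then Construction \ref{const} yields $N_\fc(\bP,Q,\beta)$, for every gluing and every point of the skeleton.
\item $N_\fc(\bP,Q,\beta)$ is the same for all chambers $\fc$ containing $Q$.
\item If $U$ contains no complete rational curve, $N_\fc(\bP,v,\beta)$ is the number of geometric points of a generic fibre.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In Construction \ref{const} there are no bubbles over $E=\{|w|\ge1\}$, since $T_Q$ is affine. The contact condition at $\infty$ says that the map on $E$ is $w^Q$ times a map $E\to T$. A unit on a disk has constant absolute value, so this last map is $\alpha\circ g$ for some $g\colon E\to G$. Thus the stable maps in question are the capped disks for $q=1$ and
\[\psi(w,y)=\alpha^{-1}(w^v\alpha(y)),\qquad v=Q.\]
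This dictionary only splits a map along an admissible cover and divides by a power of $w$. So it is valid over derived bases, and it respects virtual classes.

A unit on $G$ has a dominant monomial. Hence $\alpha=c\,x\,(1+\eta)$, with $c$ a constant and $|\eta|<1$. The constant does not affect $\psi$. For $|t|\le1$ the map $\alpha_t=x(1+t\eta)$ is invertible by successive approximation, so it is again a gluing. The corresponding $\psi$ form a family of caps over $V_0\times\{|t|\le1\}$, which is standard at $t=0$. Apply Definition-Lemma \ref{def:degree}. The argument works for any $v$, and a change of chart is a change of gluing.

(2) By Lemma \ref{lem:fan}(2) it suffices to compare two chambers with a common facet $\fd\ni Q$. Let $\cG$ be a small neighborhood of an interior point of $\fd$. If $\fd$ meets some $\sigma^\circ$, use a chart at $o_\sigma$. Otherwise $\fd$ lies in a facet of $\Sigma$ with complete $1$-stratum, and we use a chart along that stratum. In the second case the last coordinate of $Q$ is zero, so $w^Q\cdot y$ is still defined for $y\in\Omega$ and $|w|=1$. The family with $\psi=w^Q\cdot y$ satisfies \eqref{eq:W}, and on each side of $\fd$ it restricts to the standard family. Apply Definition-Lemma \ref{def:degree} again.

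(3) We saw in (b) above that the bubbles of a generic disk map to $U$. So there are none. By Lemma \ref{lem:generic}(2), the compact fibre over a generic point is finite and \'etale.
\end{proof}

\begin{proposition}[Product formula]\label{prop:product}
\[N_\fc(\bP,v,\beta)=\sum_{\substack{v_1+\dots+v_n=v\\ \beta_1+\dots+\beta_n=\beta}}\ \prod_{i=1}^nN_\fc(P_i,v_i,\beta_i).\]
\end{proposition}

\begin{proof}
By \eqref{eq:weight} the sum is finite. We are free to choose the point of $V_0$. After a finite extension of $K$, take $q=\infty$ and choose $p_i,\varpi\in K$ with
\[|\varpi|<|p_i|=|p_i-p_j|<1\quad(i\ne j),\]
and with $|\varpi|$ very close to $1$. Put $w_i=(w-p_i)/\varpi$ and $B_i=\{|w_i|\le1\}$, and let $B'=B\setminus\bigcup B_i^\circ$.

The tree $\Gamma\cap B'$ is very short, and velocities are bounded. So every capped disk $(f,g)$ over $G$ maps this tree into the interior of $\fc$. By Corollary \ref{cor:walls}, $B'$ carries no bubble and no class, and maps into $\tau^{-1}(\sigma^\circ)\subset T$. Let $\beta_i$ be the class of $f$ over $B_i$, and $v_i$ its winding vector on $S_i$. These add up to $\beta$ and $v$.

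Define $g'\colon\mathbb P^1\setminus\bigcup B_i^\circ\to T$ to be $\prod_j(w-p_j)^{-v_j}$ times $f$ on $B'$, and the same factor times $w^vg$ on $|w|\ge1$. All winding vectors of $g'$ vanish and $g'(\infty)=y$. So $g'=\exp(\xi)y$ with $|\xi|<1$. On $S_i$ we have $f=c_iw_i^{v_i}u_i\,g'$, where
\[c_i=\varpi^{v_i}\prod_{j\ne i}(p_i-p_j)^{v_j},\qquad u_i=\prod_{j\ne i}\Bigl(1+\frac{\varpi w_i}{p_i-p_j}\Bigr)^{v_j}.\]
These are the boundary conditions of a family of caps with $m=n$. The construction is reversible, also over derived bases. So the original moduli space is the disjoint union, over all $(v_i,\beta_i)$, of the moduli spaces of these families.

Now replace $\varpi$ by $t\varpi$, for $|t|\le1$, in $w_i$ and $u_i$, but not in $c_i$. Take for $\mathcal C$ the blowup of $\mathbb P^1\times\{|t|\le1\}$ at the points $(p_i,0)$. This is a family of caps over the $t$-disk. It satisfies \eqref{eq:W}, because $\val c_i$ is very small. So its degree can be computed at $t=0$.

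There $u_i=1$, and the curve is a central line containing $q$ with $n$ lines attached at $w_i=\infty$. The cap is constant on the central line, even over a derived base, since $R\Gamma(\mathbb P^1,\mathcal O(-q))=0$. So the moduli space is the derived fibre product over $G$ of $n$ standard spaces, each with one marked point and with base point $c_iy$. Its degree is $\prod_iN_\fc(P_i,v_i,\beta_i)$.
\end{proof}

\begin{lemma}\label{lem:compute}
Let $\fc\subset\sigma$ be a chamber.
\begin{enumerate}
\item $N_\fc(P,v,0)$ is $1$ if $P\in\sigma$ and $v=P$, and is $0$ otherwise.
\item If $Q\in\fc$ and $\beta\ne0$, then $N_\fc(P,Q,\beta)=0$.
\item Suppose that a facet of $\fc$ lies in a boundary facet $\rho$. If $N_\fc(\bP,v,\beta)\ne0$, then $v$ lies in the closed half-space bounded by $\rho$ which contains $\sigma$.
\item For given $\bP$ there is a finite set, independent of $e$ and $\beta$, containing all $Q$ with $\chi(\bP,Q,\beta)\neq0$.
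\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $p=0$. A disk of class zero has no bubbles and maps into the polydisk $\red^{-1}(o_\sigma)$. So $P\in\sigma$, the coordinates of $f$ are $w^P$ times units, and $v=P$. Then $w^{-P}f$ and $g$ glue to a map $\mathbb P^1\to T$, which must be the constant $y$. So there is exactly one capped disk over $y$, and for it $\mathcal E$ is trivial.

(2) The path $\tau f|_\Gamma$ leaves an interior point of $\fc$ with velocity $Q$. The ray in this direction stays in the interior of $\fc$. By Corollary \ref{cor:walls} the path never bends, and the class of $f$ is zero.

For (3) and (4), let $\varphi\ne0$ be a section of $\mathcal O(\mu\mathbb D)$. Expand it at $o_\sigma$ as $\sum a_\nu x^\nu$, and put $\varphi^{\mathrm{trop}}=\min_{a_\nu\ne0}\langle\nu,\cdot\rangle$. This is a concave piecewise linear function on $\sigma$. Suppose that it equals $\langle\nu,\cdot\rangle$ near an interior point $b$ of $\fc$, and that $N_\fc(\bP,v,\beta)\ne0$. Then there is a capped disk over $\eta_b$. The winding number of $\varphi\circ f$ on $S$ is $\langle\nu,v\rangle$, and it counts zeros minus poles in $B$. Hence
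\begin{equation}\label{eq:wind}
\langle\nu,v\rangle\ge-\mu\textstyle\sum_{i,j}P_{ij}.
\end{equation}

(3) Let the stratum of $\rho$ be $x_1=\dots=x_{d-1}=0$. Take for $\varphi$ an element of the maximal ideal of $\Lambda$ which does not vanish identically on it, so that $\mu=0$. Near the interior of $\rho$ the dominant monomial of $\varphi$ is a positive power of $x_d$. So \eqref{eq:wind} gives $v_d\ge0$.

(4) Take $v=Q$ and $b$ general and close to $Q$. Then \eqref{eq:wind} bounds each $\varphi_j^{\mathrm{trop}}(Q)$ from below in terms of $\bP$. It therefore suffices to show that $\min_j\varphi_j^{\mathrm{trop}}<0$ on $\sigma\setminus\{0\}$. Suppose that this fails at $b'$. By concavity the $|\varphi_j|$ are bounded on the points $\eta_{b+sb'}$, $s\ge0$. These points converge to a point of $D$, contradicting Assumption \ref{ass}(4).
\end{proof}

\section{Associativity and finite generation}

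Fix $e$, and let $R_{\le e}$ be the quotient of $R$ by the monomials of degree greater than $e$. Consider the commutative ring $\prod_\fc R_{\le e}[M_\sigma]$, where $\fc$ runs over the chambers and $\sigma$ is the maximal cone containing $\fc$. It contains the elements $\vartheta_P$ with components
\[(\vartheta_P)_\fc=\sum_{v,\beta}N_\fc(P,v,\beta)\,z^\beta X^v .\]
Let $A'$ be the $R_{\le e}$-subalgebra they generate. By the product formula,
\begin{equation}\label{eq:prod}
(\vartheta_{P_1}\cdots\vartheta_{P_n})_\fc=\sum_{v,\beta}N_\fc(\bP,v,\beta)\,z^\beta X^v .
\end{equation}
So Proposition \ref{prop:indep}(2) and Lemma \ref{lem:compute} give the following, for every $g\in A'$.
\begin{itemize}
\item[(i)] The coefficient of $X^Q$ in $g_\fc$ is the same for all chambers $\fc\ni Q$. Call it $c_Q(g)$.
\item[(ii)] If $\fc\subset\sigma$ has a facet in a boundary facet $\rho$, then $\rho$ strictly separates no exponent of $g_\fc$ from $\sigma^\circ$.
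\item[(iii)] Modulo $\fm$, the component $(\vartheta_P)_\fc$ is $X^P$ if $P\in\sigma$, and is $0$ otherwise.
\item[(iv)] $c_Q(\vartheta_P)=\delta_{PQ}$.
\end{itemize}

\begin{proposition}\label{prop:key}
If $g\in A'$ is nonzero, then $c_Q(g)\ne0$ for some $Q$.
\end{proposition}

\begin{proof}
Choose $\beta$ of least degree such that $z^\beta$ occurs in some $g_\fc$. Let $\bar g_\fc\in\mathbb Q[M_\sigma]$ be the coefficient of $z^\beta$ in $g_\fc$. By (iii), the coefficient of $z^\beta$ in $(g\vartheta_P)_\fc$ is $\bar g_\fc X^P$ if $P\in\sigma$, and is $0$ otherwise. Fix $\sigma$ and $v$ such that $X^v$ occurs in $\bar g_\fc$ for some $\fc\subset\sigma$.

We first show that $X^v$ occurs in $\bar g_\fc$ for \emph{every} chamber of $\sigma$. Let $\fc,\fc'\subset\sigma$ share a facet. Take an integer point $Q$ in the relative interior of that facet, so far out that $P=Q-v$ lies in $\sigma$. Apply (i) to $g\vartheta_P$. It says that $X^v$ has the same coefficient in $\bar g_\fc$ and $\bar g_{\fc'}$.

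Next we show that $v\in\sigma$. If not, some facet $\rho$ of $\sigma$ strictly separates $v$ from $\sigma^\circ$. Take a chamber $\fc\subset\sigma$ with a facet $\fd\subset\rho$. By (ii), $\rho$ is not a boundary facet, so $\fd$ is also a facet of a chamber $\fc'$ in another maximal cone. For an integer point $Q$ far out in the relative interior of $\fd$, the point $P=Q-v$ lies in $\sigma^\circ$. Then $z^\beta X^Q$ occurs in $(g\vartheta_P)_\fc$ but not in $(g\vartheta_P)_{\fc'}$. This contradicts (i).

So some chamber $\fc\subset\sigma$ contains $v$, and $X^v$ occurs in $\bar g_\fc$. Hence $c_v(g)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Part (1) is Proposition \ref{prop:indep}, and the finiteness in (2) is Lemma \ref{lem:compute}(4).

By (iv) and Proposition \ref{prop:key}, every $g\in A'$ equals $\sum_Qc_Q(g)\vartheta_Q$. So the $\vartheta_P$ are a basis of the commutative associative algebra $A'$, and $\vartheta_0=1$. By \eqref{eq:prod} and Proposition \ref{prop:indep}(1),
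\[c_Q(\vartheta_{P_1}\cdots\vartheta_{P_n})=\sum_\beta\chi(\bP,Q,\beta)z^\beta .\]
Thus $\theta_P\mapsto\vartheta_P$ identifies $A\otimes R_{\le e}$, with the rule \eqref{eq:rule}, with $A'$. As $e$ is arbitrary, this proves (2).

For (3), the module $A_l$ is free, hence flat, and the compatibility for varying $l$ is clear. For each cone $\nu$ of $\Sigma$, let $b_\nu$ be the sum of its primitive generators. If $P\ne0$ is an integer point in the relative interior of $\nu$, then $P-b_\nu\in\nu$, and (iii) gives $\theta_P\equiv\theta_{b_\nu}\theta_{P-b_\nu}$ modulo $\fm$. By induction the finitely many $\theta_{b_\nu}$ generate $A_1$. The kernel of $R_l\to R_1$ is nilpotent, so they generate every $A_l$.
\end{proof}

\end{document}
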